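# Optimal Cramér–Rao and Barankin bounds for Lehmann-unbiased estimation under constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the Lehmann-unbiased constrained Cramér–Rao bound of Nitzan, Routtenberg and Tabrikian. A matching converse shows that the new bound is the best one that depends on the model only through its Fisher information. Its ratio to the earlier Cramér–Rao and Barankin-type bounds can be arbitrarily large. For a given model we obtain an exact formula for the minimum risk on an arbitrary constraint set. For Brownian noise on a sphere we evaluate this minimum and prove that constrained maximum likelihood attains it at every noise level.

## 1. Introduction

A parameter $\theta$ lies in a set $\Theta\subset\mathbb R^M$. The risk of an estimator is $E_\theta[(\hat\theta-\theta)^TW(\hat\theta-\theta)]$, where $W\succeq0$. The estimator is *Lehmann-unbiased* [6] if no point of $\Theta$ is closer than $\theta$ to $E_\theta\hat\theta$ in the seminorm given by $W$. It is *C-unbiased* [1] if the first-order condition for this minimum holds.

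### Best previous results

- The LU-CCRB [1, Theorem 3], written $B_{\rm LU}$ below, bounds the risk of locally C-unbiased estimators on a manifold.
- The NC-CCRB [2] improves it when $\Theta$ is a sphere, $W=I$, and $\hat\theta$ takes values in $\Theta$. Related bounds on the circle appear in [8].
- The Barankin-type bound LU-CBTB [3] improves it for uniformly C-unbiased estimators, using likelihood ratios at test points.
- Do and Lozano [4] extend the classical constrained bound [5] to arbitrary sets. Their bound takes the bias function as an input, so it does not give the least risk of a Lehmann-unbiased estimator.

For estimators that are only locally C-unbiased and have unrestricted values, $B_{\rm LU}$ is sharp in nonsingular problems. However, both [1] and [3] discard two pieces of information. Lehmann's condition asks for a minimum rather than a stationary point. Also, estimators such as constrained maximum likelihood (CML) take values in $\Theta$. We determine exactly what each fact contributes.

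### New results

1. **A stronger bound** (Theorem 1). It is a finite-dimensional convex program, holds for every $W\succeq0$ and every Fisher information, and is at least $B_{\rm LU}$.
2. **A converse** (Theorem 2). For $W\succ0$, no larger bound can be stated in terms of Fisher information, even for uniformly unbiased estimators. The only possible exceptions lie on the boundary of the set where the bound is finite.
3. **Explicit gains** (Section 5). The gain over both the LU-CCRB and the LU-CBTB is unbounded in a Gaussian example. For $\Theta$-valued estimators we improve both bounds strictly on every submanifold of a sphere. We also find the optimal bound for ellipsoids and, with isotropic information, for rotations.
4. **The exact minimum risk** in a given model (Theorem 3), with no smoothness assumption on $\Theta$ or on the likelihood.
5. **Exact optimality of CML** (Theorem 4) for Brownian noise on any sphere. The bounds of [1–3] all lie strictly below this optimum.

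## 2. Notation

Fix $\theta_0\in\Theta$, write $E=E_{\theta_0}$, and put
$$\psi(\theta)=W^{1/2}(\theta-\theta_0),\qquad Z=\psi(\hat\theta),\qquad m(\theta)=E_\theta Z .$$
The risk at $\theta_0$ is $E|Z|^2$. Estimators may be randomized. We require $Z$ to lie in a closed set $K\supset\psi(\Theta)$. The choice $K=\mathbb R^M$ imposes nothing, and $K=\overline{\psi(\Theta)}$ covers estimators that satisfy the constraints.

Lehmann-unbiasedness at $\theta$ means
$$|m(\theta)-\psi(\theta)|\le|m(\theta)-\psi(\eta)|\quad\text{for all }\eta\in\Theta. \tag{1}$$
"Uniformly" means at every $\theta\in\Theta$. At $\theta_0$, condition (1) says that the bias $b=EZ$ lies in the closed convex Voronoi cell
$$V=\{b:\ 2\langle b,\psi(\eta)\rangle\le|\psi(\eta)|^2\ \text{ for all }\eta\in\Theta\}.$$

In Sections 3–5, $\Theta$ is an embedded $C^2$ manifold of dimension $d$. Let $U(\theta)$ be a $C^1$ orthonormal tangent frame near $\theta_0$, and let $U=U(\theta_0)$. We use the chart $\theta(u)$ with $u=U^T(\theta-\theta_0)$, and regard $\psi$ and $m$ as functions of $u$. Define
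$$A=\psi'(0)=W^{1/2}U,\qquad G=A^TA,\qquad N=\ker A^T,$$
$$H(b)=\big[\langle b,\partial_i\partial_j\psi(0)\rangle\big]_{i,j},\qquad D(b)=G-H(b).$$
Then $V\subset N$. For $b\in N$, the matrix $H(b)$ is the same in every chart with derivative $U$ at $0$.

Let $s\in\mathbb R^d$ be the score at $u=0$, and let $J=E[ss^T]$, assumed finite. This is the ambient Fisher information restricted to the tangent space. An estimator is *regular* if
$$Es=0,\qquad m'(0)=E[Zs^T].$$
These identities follow from Condition C.1 of [1].

C-unbiasedness at $\theta(u)$ means that
$$g(u):=\psi'(u)^T\big(m(u)-\psi(u)\big)$$
vanishes. *Local C-unbiasedness* means $g(0)=0$ and $g'(0)=0$. This agrees with [1], because
$$\theta'(u)=U(\theta(u))\,[U^TU(\theta(u))]^{-1}. \tag{2}$$
If (1) holds near $\theta_0$, the estimator is locally C-unbiased and $b\in V$.

To restate the LU-CCRB, let $P_N$ be the orthogonal projection onto $N$. For $\Lambda\in\mathbb R^{d\times d}$ put
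$$h(\Lambda)=P_N\sum_{i,j}\Lambda_{ij}\partial_i\partial_j\psi(0),$$
$$\Xi(\Lambda)=2\operatorname{tr}(\Lambda G)-|h(\Lambda)|^2-\operatorname{tr}(G\Lambda J\Lambda^T).$$
By (2), $P_N\partial_i\partial_j\psi=P_NW^{1/2}\partial_jU_i$, where $U_i$ is the $i$th frame vector. Hence, with $c=\operatorname{vec}\Lambda^T$ and the matrix $\Gamma$ of [1],
$$\Xi(\Lambda)=2c^T\operatorname{vec}G-c^T\Gamma c.$$
The bound $B_{\rm LU}=(\operatorname{vec}G)^T\Gamma^\dagger\operatorname{vec}G$ is the value of $\Xi$ at $c=\Gamma^\dagger\operatorname{vec}G$. If $G,J\succ0$, it equals $\max\Xi$.

## 3. The bound

Let $\mathcal M(K)$ be the convex hull of $\{(z,zz^T):z\in K\}$. For $\mathcal V=V$ or $\mathcal V=N$, define
$$B(J;K,\mathcal V)=\inf\left\{\operatorname{tr}Q:\ (b,Q)\in\mathcal M(K),\ b\in\mathcal V,\ \begin{pmatrix}A^TQA&D(b)\\ D(b)&J\end{pmatrix}\succeq0\right\}, \tag{3}$$
with $\inf\emptyset=\infty$. Since $D$ is affine, this is a convex program, and its value is convex in $J$.

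**Theorem 1.** Every regular, locally C-unbiased estimator with $Z\in K$ and $EZ\in\mathcal V$ satisfies
$$E|Z|^2\ \ge\ B(J;K,\mathcal V)\ \ge\ B_{\rm LU}.$$
In particular, $B(J;K,V)$ bounds the risk of regular estimators that are Lehmann-unbiased near $\theta_0$.

If $G,J\succ0$, then
$$B(J;\mathbb R^M,\mathcal V)=\min_{b\in\mathcal V}F(b),\qquad F(b)=|b|^2+\operatorname{tr}\big(G^{-1}D(b)J^{-1}D(b)\big). \tag{4}$$
In that case $B_{\rm LU}=F(b^*)$, where $b^*$ is the unique minimizer of $F$ on $N$. Thus $B(J;\mathbb R^M,V)>B_{\rm LU}$ exactly when $b^*\notin V$.

*Proof.* Assume the risk is finite, and put $b=EZ$ and $Q=E[ZZ^T]$. The mean of an integrable random vector with values in a convex set lies in that set, so $(b,Q)\in\mathcal M(K)$. Also
$$0=g'(0)=H(b)+A^TE[Zs^T]-G,$$
so
$$E[A^TZs^T]=D(b). \tag{5}$$
The block matrix in (3) is therefore the second-moment matrix of $(A^TZ,s)$. This proves the first inequality. The step is the usual covariance argument, as in [1, 7].

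Now take any feasible $(b,Q)$ and put $\Sigma=A^TQA$. Since $Q\succeq bb^T$ and $I=AG^\dagger A^T+P_N$,
$$\operatorname{tr}Q\ge\operatorname{tr}(G^\dagger\Sigma)+|b|^2. \tag{6}$$
Let $(T,\tilde s)$ be a centered Gaussian vector whose covariance is the block matrix in (3). Then $T\in\operatorname{range}G$ almost surely, so for every $\Lambda$,
$$0\le E|AG^\dagger T-A\Lambda\tilde s|^2=\operatorname{tr}(G^\dagger\Sigma)-2\operatorname{tr}(\Lambda D(b))+\operatorname{tr}(G\Lambda J\Lambda^T).$$
We have $\operatorname{tr}(\Lambda D(b))=\operatorname{tr}(\Lambda G)-\langle b,h(\Lambda)\rangle$. Together with (6), this gives
$$\operatorname{tr}Q\ge\Xi(\Lambda)+|b-h(\Lambda)|^2.$$
The second inequality follows.

Suppose $G,J\succ0$. The block inequality says $\Sigma\succeq D(b)J^{-1}D(b)$, so (6) gives $\operatorname{tr}Q\ge F(b)$. When $K=\mathbb R^M$, equality holds for the feasible choice
$$Q=bb^T+AG^{-1}D(b)J^{-1}D(b)G^{-1}A^T.$$
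This proves (4).

Finally, put $\Lambda^*=G^{-1}D(b^*)J^{-1}$. Stationarity of the strictly convex function $F$ on $N$ gives $b^*=h(\Lambda^*)$. Substitution yields $\Xi(\Lambda^*)=F(b^*)$, so $B_{\rm LU}\ge F(b^*)$. The reverse inequality was proved above. ∎

## 4. The bound cannot be improved

Program (3) uses unbiasedness only at $\theta_0$, to first order. We show that unbiasedness on all of $\Theta$ gives no further information bound.

**Theorem 2.** Let $W\succ0$, $B(J;K,V)<\infty$, $J'\succ J$ and $\varepsilon>0$. There are a model $(P_\theta)_{\theta\in\Theta}$ and a regular, nonrandomized estimator with $Z\in K$ such that:

- the Fisher information at $\theta_0$ is exactly $J'$;
- the estimator is Lehmann-unbiased at every $\theta\in\Theta$;
- its risk at $\theta_0$ is at most $B(J;K,V)+\varepsilon$.

The sample space is countable, and finite if $\Theta$ is compact. The square roots of the probabilities are $C^1$ in $\theta$. The same statement holds with $N$ and C-unbiasedness in place of $V$ and Lehmann-unbiasedness.

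Consequently, unless $J$ lies on the boundary of the convex set $\{B<\infty\}$, **the value $B(J;K,\mathcal V)$ is the infimum of the risk over all models with information $J$ and all regular, uniformly unbiased estimators with $Z\in K$.**

We need a stability property of nearest points, of a kind familiar from [11].

**Lemma.** Let $S$ be an embedded $C^2$ manifold, and let $0\in S$ be a nearest point of $S$ to $b$. Put $y_0=(1-\delta)b$ with $0<\delta\le1$. Suppose $z\in S$ is close enough to $0$, $y$ is close enough to $y_0$, and $y-z$ is normal to $S$ at $z$. Then $z$ is a nearest point of $S$ to $y$.

*Proof.* For $\eta\in S$ we have $2\langle b,\eta\rangle\le|\eta|^2$, and therefore
$$|\eta-y|^2-|y|^2\ge\delta|\eta|^2-2|y-y_0||\eta|. \tag{7}$$
Let $\sigma$ be a chart with $\sigma(0)=0$. By (7), the Hessian of $u\mapsto|\sigma(u)-y|^2$ is positive definite at $u=0$, $y=y_0$. So this function is convex on a fixed ball for all $y$ near $y_0$.

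Points of $S$ outside the image of that ball are bounded away from $0$. By (7), they are farther from $y$ than $0$ is, once $y$ is near $y_0$. A critical point in the ball is therefore a global minimizer. ∎

*Proof of Theorem 2.* Identify $\Theta$ with $S=\psi(\Theta)$. We construct local families of laws for $Z$ and glue them.

*Step 1: a family near any $z_1\in S$.* Take a ball $O$ around $z_1$ small enough for the lemma, applied at $z_1$ with zero bias. Choose $d+1$ points of $S\cap O$ whose projections onto the affine tangent plane at $z_1$ form a simplex with $z_1$ in its interior.

For $z\in S$ near $z_1$, project these points onto the affine tangent plane at $z$. The barycentric coordinates of $z$ in the resulting simplex are positive $C^1$ functions of $z$. Use them as probabilities on the original points. The mean lies in $O$ and differs from $z$ by a normal vector. By the lemma, this family satisfies (1) near $z_1$.

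*Step 2: a strictly feasible law at $\theta_0$.* Choose a finitely supported law $\mu$ on $K$ whose moments $(b,Q)$ are feasible in (3), with $\operatorname{tr}Q<B+\varepsilon/2$. Let $\mu_1$ be the law from Step 1 at $z=z_1=0$. Its mean $b_1$ lies in $V$, and its second moment $Q_1$ satisfies $\Sigma_1=A^TQ_1A\succ0$.

Let $\mu_0$ be the point mass at $0$, and put
$$\bar\mu=(1-2\delta)\mu+\delta\mu_1+\delta\mu_0.$$
Write $(\bar b,\bar Q)$ for its moments, $\bar\Sigma=A^T\bar QA$ and $\bar D=D(\bar b)$. Then $\bar b\in(1-\delta)V$, and
$$\begin{pmatrix}\bar\Sigma&\bar D\\ \bar D&J'\end{pmatrix}=(1-2\delta)\begin{pmatrix}A^TQA&D(b)\\ D(b)&J\end{pmatrix}+\begin{pmatrix}\delta\Sigma_1&\delta(D(b_1)+G)\\ \delta(D(b_1)+G)&J'-(1-2\delta)J\end{pmatrix}.$$
The Schur complement of $\delta\Sigma_1$ in the last matrix tends to $J'-J\succ0$ as $\delta\to0$. For small $\delta$ we therefore have
$$\bar\Sigma\succ0,\qquad J_0:=\bar D\bar\Sigma^{-1}\bar D\prec J',\qquad\operatorname{tr}\bar Q<B+\varepsilon.$$

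*Step 3: a family through $\bar\mu$.* On the support of $\bar\mu$, set
$$p_u(z)=\bar\mu(z)\big(1+\langle\lambda(u),A^Tz\rangle\big).$$
The total mass is one because $A^T\bar b=0$. The mean is $\bar b+\bar QA\lambda(u)$. Define $\lambda(u)$ by the linear system
$$\psi'(u)^T\big(\bar b+\bar QA\lambda(u)-\psi(u)\big)=0.$$
Its coefficient matrix at $u=0$ is $\bar\Sigma$. So $\lambda$ is $C^1$ near $0$, with $\lambda(0)=0$ and $\lambda'(0)=\bar\Sigma^{-1}\bar D$.

For small $u$ the weights are positive, and the lemma gives (1). The score at $0$ is $\bar D\bar\Sigma^{-1}A^Tz$, so the Fisher information is $J_0$.

*Step 4: gluing.* Cover $\Theta$ by the domains of these local families $p^\alpha$, using only the family of Step 3 near $\theta_0$. Choose a countable, locally finite system of $C^1$ functions $\chi_\alpha\ge0$, supported in these domains, with $\sum\chi_\alpha^2=1$. Observe $(\alpha,z)$ with probability $\chi_\alpha(\theta)^2p^\alpha_\theta(z)$, and set $Z=z$.

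For each $\theta$, the set of means satisfying (1) is convex. Hence (1) holds everywhere. Near $\theta_0$ the model has a fixed finite support, so the estimator is regular.

Finally, add $d$ independent Bernoulli observations, which the estimator ignores. Give them success probabilities $(1+f_i(\theta))/2$, where $f$ is $C^1$, $|f_i|\le1/2$, $f(\theta_0)=0$, and $f'(0)=(J'-J_0)^{1/2}$ in the chart. The total information is then $J'$.

For C-unbiasedness the proof is the same, and Step 3 does not need the lemma.

For the last assertion, recall that a convex function is continuous on the interior of its domain. For $J$ in that interior, apply the construction to the pair $J-\delta I\prec J$ and let $\delta,\varepsilon\to0$. Theorem 1 gives the reverse inequality, and also covers the case $B=\infty$. ∎

## 5. The size of the improvement

### 5.1 An unbounded gain with unrestricted estimates

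**Proposition 1.** Let $\Theta\subset\mathbb R^2$ be the union of the circles of radii $1$ and $2$ about the origin. Let $|\theta_0|=2$, $W=I$ and $X\sim\mathcal N(\theta,\sigma^2I)$. For $\sigma^2\ge4/3$,
$$B(J;\mathbb R^2,V)=\frac14+\frac{9\sigma^2}{16},$$
whereas the LU-CCRB and the LU-CBTB are both at most $4$.

*Proof.* For an inward normal bias of signed length $r$, we have $F=r^2+\sigma^2(1-r/2)^2$. The cell $V$ is $\{r\le1/2\}$. The unrestricted minimizer is $2\sigma^2/(4+\sigma^2)\ge1/2$, so (4) gives the formula. The estimator $\hat\theta=0$ is uniformly C-unbiased and has risk $4$, so neither earlier bound exceeds $4$. ∎

The new bound has the correct order in $\sigma$, since $X$ is Lehmann-unbiased with risk $2\sigma^2$.

The ratio to $B_{\rm LU}$ is also unbounded on connected sets. Take an ellipse with semi-axes $\alpha>1$ and $1$, with $\theta_0$ at an end of the minor axis. Then $F=r^2+(1-r/\alpha^2)^2/J$ and $V\subset\{r\le1\}$. So $B_{\rm LU}\le\alpha^4$, while $B\ge(1-\alpha^{-2})^2/J\to\infty$ as $J\to0$.

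### 5.2 Constraint sets contained in a sphere

**Proposition 2.** Suppose $\theta^TW\theta=\rho^2>0$ on $\Theta$. Let $\beta$ be the LU-CCRB (respectively, the LU-CBTB). Every $\Theta$-valued estimator that is regular and locally C-unbiased (respectively, uniformly C-unbiased) has risk at least
$$2\rho^2\Big(1-\sqrt{1-\beta/\rho^2}\Big)=\frac{2\beta}{1+\sqrt{1-\beta/\rho^2}}.$$
This is strictly larger than $\beta$ whenever $\beta>0$.

*Proof.* We have $U(\theta)^TW\theta=0$ on $\Theta$, so multiplying $\hat\theta$ by a constant preserves C-unbiasedness. Put $a=E[\hat\theta^TW\theta_0]/\rho^2$. The risk of $\hat\theta$ is $2\rho^2(1-a)$. The risk of $a\hat\theta$ is $\rho^2(1-a^2)$, and this is at least $\beta$. ∎

This covers both examples of [1], constant-modulus signals, Stiefel manifolds, and orthogonal projection matrices of fixed rank.

### 5.3 Exact values

**Proposition 3.** Let $K=\psi(\Theta)$.

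(a) Let $\Theta$ be an ellipsoid and $W\succ0$, so that $K=\{z:z^TCz=2\langle v,z\rangle\}$ with $C\succ0$. Then
$$\mathcal M(K)=\{(b,Q):Q\succeq bb^T,\ \operatorname{tr}(CQ)=2\langle v,b\rangle\}.$$
Since $\mathcal V$ is an interval in the normal line, (3) is a semidefinite program.

(b) For a sphere of radius $\rho$ about the origin, $W=I$ and $J\succ0$,
$$B(J;K,\mathcal V)=2\rho^2\Big(1-\big(1+\rho^{-2}\operatorname{tr}J^{-1}\big)^{-1/2}\Big). \tag{8}$$

(c) For $\Theta=SO(3)$ with squared Frobenius loss and $j=\operatorname{tr}J/3>0$,
$$B(J;K,\mathcal V)\ge6\left(1-\frac1{\sqrt{4+2/j}-1}\right),$$
with equality when $J=jI$.

Case (b) is the setting of the NC-CCRB [2], and we claim no novelty for that inequality. What is new is that, by Theorem 2, no bound in terms of $J$ can exceed it. Part (a) is related to the rank-one decompositions of [12].

*Proof.* (a) The conditions are clearly necessary. Conversely, diagonalize $C^{1/2}(Q-bb^T)C^{1/2}$ to write $Q-bb^T=\sum l_il_i^T$, with $l_i\ne0$ and $l_i^TCl_k=0$ for $i\ne k$. Put
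$$\gamma_i=2\langle Cb-v,l_i\rangle/(l_i^TCl_i).$$
The roots of $x^2+\gamma_ix=1$ have opposite signs. Let $\epsilon_i$ be independent mean-zero variables supported on these roots, so that $E\epsilon_i^2=1$. Then $Z=b+\sum\epsilon_il_i$ has moments $(b,Q)$, and identically
$$Z^TCZ-2\langle v,Z\rangle=\operatorname{tr}(CQ)-2\langle v,b\rangle=0.$$

(b) Write $b=(a-1)\theta_0$. Then $D(b)=aI$ and $\operatorname{tr}Q=2\rho^2(1-a)$. By (a), a feasible $Q$ exists exactly when
$$(1-a)^2\rho^2+a^2\operatorname{tr}J^{-1}\le2\rho^2(1-a).$$
This is $a^2(\rho^2+\operatorname{tr}J^{-1})\le\rho^2$. The largest such $a$ is positive, so the corresponding $b$ lies in $V$.

(c) By left multiplication we may take $\theta_0=I$. Tangent vectors are skew matrices, and normal vectors are symmetric. Let a random rotation $Y$, with angle $\phi$, realize a feasible point. Put $S=EY$ and $3a=\operatorname{tr}S=1+2E\cos\phi$. The objective is $6(1-a)$.

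In the exponential chart, $D(b)$ is the quadratic form $\Omega\mapsto-\operatorname{tr}(S\Omega^2)$. An orthonormal basis of skew matrices satisfies $\sum\Omega_i^2=-I$, so $\operatorname{tr}D(b)=3a$. The skew part of $Y$ has squared norm $2\sin^2\phi$. Taking traces of the blocks in (3), and then applying Jensen's inequality, gives
$$9a^2\le6j\,E\sin^2\phi\le6j\Big(1-\tfrac14(3a-1)^2\Big).$$
Hence $a\le(\sqrt{4+2/j}-1)^{-1}$.

If $J=jI$, take this largest $a$, a uniformly distributed axis, and the fixed angle with $\cos\phi=(3a-1)/2$. Then $S=aI$, $b\in V$, $D(b)=aI$ and $A^TQA=(a^2/j)I$. This point is feasible. ∎

### 5.4 Large samples

**Proposition 4.** Let $W=I$, $J\succ0$ and $K=\Theta-\theta_0$. Suppose $\Theta$ is compact and meets its affine tangent plane at $\theta_0$ only in $\theta_0$. Put $\tau=\operatorname{tr}J^{-1}$ and $h=h(J^{-1})$. With information $nJ$ and $n\to\infty$,
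$$B_{\rm LU}=\frac\tau n-\frac{|h|^2}{n^2}+O(n^{-3}),\qquad B(nJ;K,\mathcal V)\ge\frac\tau n-\frac34\,\frac{|h|^2}{n^2}+o(n^{-2}).$$
The constant $3/4$ is attained on spheres.

*Proof.* The first expansion follows by minimizing the quadratic $F$ in (4).

For the second, it suffices to consider feasible laws with $\operatorname{tr}Q\le\tau/n$. Put $\Sigma=U^TQU$ and $w=E|P_NZ|^2\ge|b|^2$. Since $\Sigma\succeq D(b)J^{-1}D(b)/n$,
$$\operatorname{tr}Q=\operatorname{tr}\Sigma+w\ge\frac\tau n-\frac{2\langle b,h\rangle}n+w. \tag{9}$$
Thus $|b|^2\le w\le2|b||h|/n$, so $b=O(n^{-1})$ and $w=O(n^{-2})$. The positive semidefinite matrix $\Sigma-D(b)J^{-1}D(b)/n$ has trace $O(n^{-2})$. Hence $\Sigma=J^{-1}/n+O(n^{-2})$.

For each $\epsilon>0$ there is $C_\epsilon$ such that, for all $z\in K$ and $u=U^Tz$,
$$\big|P_Nz-\tfrac12h(uu^T)\big|\le\epsilon|u|^2+C_\epsilon|P_Nz|^2.$$
Near $0$ this is Taylor's theorem. Elsewhere on $K$, compactness and the hypothesis bound $|P_Nz|$ away from zero.

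Taking expectations gives $b=h/(2n)+o(n^{-1})$. Substitute this and $w\ge|b|^2$ in (9). On a sphere $|h|=\tau/\rho$, and expanding (8) gives equality. ∎

## 6. The exact minimum risk in a given model

Now let $\Theta$ be any set, and let $X$ be the observation. As in [3], assume that $L_\theta=dP_\theta/dP_{\theta_0}$ exists and lies in $L^2(P_{\theta_0})$ for every $\theta$.

Let $\mathcal C$ consist of all finite nonnegative combinations of the pairs
$$(\xi,\gamma)=\Big(L_\theta\,\big(\psi(\theta)-\psi(\eta)\big),\ \tfrac12\big(|\psi(\theta)|^2-|\psi(\eta)|^2\big)\Big),\qquad\theta,\eta\in\Theta.$$
By (1), an estimator with finite risk at $\theta_0$ is uniformly Lehmann-unbiased exactly when
$$E\langle Z,\xi\rangle\ge\gamma\quad\text{for all }(\xi,\gamma)\in\mathcal C. \tag{10}$$
For uniform C-unbiasedness on a manifold, use instead the generators $(L_\theta v,\langle v,\psi(\theta)\rangle)$ with $v\in W^{1/2}T_\theta\Theta$. In either case, let $R^*$ be the infimum of $E|Z|^2$ over estimators with $Z\in K$ that satisfy (10).

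**Theorem 3.**
$$R^*=\sup_{(\xi,\gamma)\in\mathcal C}\Big\{2\gamma-E|\xi|^2+E\operatorname{dist}(\xi,K)^2\Big\}. \tag{11}$$
If this value is finite, some estimator attains it.

The LU-CBTB is obtained by using only the C-unbiasedness generators at finitely many test points and deleting the distance term. So (11) is always at least the LU-CBTB. The use of duality for such bounds goes back to Barankin [9] and Isii [10].

*Proof.* Let $\varphi(y)$ be the least value of $\int|z|^2d\mu$ over laws $\mu$ on $K$ with mean $y$, or $\infty$ if there is no such law. Then $\varphi$ is convex and $\varphi(y)\ge|y|^2$.

The laws on $K$ with second moment at most a given constant form a weakly compact set. On it, the mean is continuous and the second moment is lower semicontinuous. Hence $\varphi$ is lower semicontinuous, and it is attained where finite.

For $Y\in L^2(P_{\theta_0};\mathbb R^M)$, put $\Phi(Y)=E\varphi(Y)\ge\|Y\|^2$. By Fatou's lemma and convexity, $\Phi$ is weakly lower semicontinuous.

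Every estimator with finite risk satisfies $E|Z|^2\ge\Phi(E[Z\mid X])$. Conversely, suppose $\Phi(Y)<\infty$. The pairs consisting of $y$ and a law attaining $\varphi(y)$ form a Borel set. The Jankov–von Neumann selection theorem [14, Theorem 18.1] therefore gives a measurable choice of law for almost every value of $Y$. Drawing $Z$ from this law gives $E[Z\mid X]=Y$ and $E|Z|^2=\Phi(Y)$.

Thus $R^*$ is the infimum of $\Phi$ over the weakly closed set defined by (10). It is attained when finite, by weak compactness of the sublevel sets.

For $c=(\xi,\gamma)\in\mathcal C$, put
$$\mathcal L(Y;c)=\Phi(Y)-2E\langle Y,\xi\rangle+2\gamma.$$
The identity $|z|^2-2\langle z,\xi\rangle=|z-\xi|^2-|\xi|^2$ shows that $\min_Y\mathcal L(Y;c)$ is the expression in braces in (11). The minimum is attained by a measurable choice of nearest point of $K$ to $\xi$. For $Y$ satisfying (10) we have $\mathcal L(Y;c)\le\Phi(Y)$, so the supremum in (11) is at most $R^*$.

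Fix a real $r<R^*$. The sets $\{Y:\mathcal L(Y;c)\le r\}$ are weakly compact. Their intersection over $c\in\mathcal C$ is empty: if $Y$ satisfies (10), take $c=0$, and otherwise take a large multiple of a violated constraint. So there are $c_1,\dots,c_k$ with $\max_i\mathcal L(Y;c_i)>r$ for every $Y$.

The set
$$\{x\in\mathbb R^k:\ \text{for some }Y,\ x_i>\mathcal L(Y;c_i)-r\text{ for all }i\}$$
is nonempty, open, convex and closed upward, and it excludes $0$. Separation gives weights $\lambda_i\ge0$ with sum one such that $\mathcal L(Y;\sum\lambda_ic_i)\ge r$ for every $Y$. Let $r\uparrow R^*$. ∎

### The norm constraint

Take the setting of (8), and a regular, locally C-unbiased, sphere-valued estimator. Then $E\hat\theta=a\theta_0$ for some $a$, and (5) gives
$$E\langle\hat\theta,\ \theta_0+UJ^{-1}s\rangle=a(\rho^2+\operatorname{tr}J^{-1}).$$
Bounding the inner product pointwise, we obtain
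$$E|\hat\theta-\theta_0|^2\ge2\rho^2\left(1-\frac{\rho\,E\sqrt{\rho^2+|J^{-1}s|^2}}{\rho^2+\operatorname{tr}J^{-1}}\right). \tag{12}$$
By Jensen's inequality, this strictly exceeds (8) unless $|J^{-1}s|$ is constant almost surely.

In the Gaussian linear model of [1], the score is Gaussian and every bounded estimator is regular. By (12) and Proposition 2, the value $R^*$ for sphere-valued estimators strictly exceeds the LU-CCRB, the NC-CCRB and the LU-CBTB. This holds for every full-rank design and every noise level.

## 7. A model in which CML is exactly optimal

Let $\Theta=S^d$ be the unit sphere, with $d\ge1$ and $W=I$. Let $\mathsf P_t=e^{t\Delta}$ be its heat semigroup, with smooth positive kernel $p_t$. For a known $t>0$, observe $X$ with density $p_t(\theta,\cdot)$. For $d=1$ this is the wrapped normal distribution.

The semigroup property and the Cauchy–Schwarz inequality give $p_t(\theta,x)\le p_t(x,x)$, so $X$ is the CML estimator. Since $E_\theta X=e^{-dt}\theta$, it is uniformly Lehmann-unbiased, with risk $2(1-e^{-dt})$.

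C-unbiasedness leaves the normal bias as a free function of $\theta$, so the Lehmann–Scheffé theorem does not identify an optimal estimator. We prove an exact risk identity instead.

**Theorem 4.** There is a nonnegative random variable $\zeta$, whose law depends only on $d$ and $t$, with the following property. For every uniformly C-unbiased estimator with values in $S^d$, and every $\theta$,
$$E_\theta|\hat\theta-\theta|^2=2(1-e^{-dt})+e^{-dt}\,E_\zeta\big[\mathsf P_{t+\zeta}\,q(\theta)\big], \tag{13}$$
where $q(x)=E\big[|\hat\theta-X|^2\mid X=x\big]$.

Hence $R^*=2(1-e^{-dt})$ for sphere-valued estimators, under either notion of unbiasedness. The CML estimator attains it at every $\theta$. Any estimator in the class that attains it at even one $\theta$ equals $X$ almost surely.

*Proof.* Put $Y(x)=E[\hat\theta\mid X=x]$ and $\omega(x)=\langle Y(x),x\rangle=1-q(x)/2$. C-unbiasedness says that
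$$\mathsf P_tY(\theta)=a(\theta)\theta$$
for a continuous scalar function $a$. The risk is $2-2a(\theta)$. We show that $a$ is obtained from $\omega$ by a positive kernel.

*Step 1: harmonic coefficients.* Let $f$ be a homogeneous harmonic polynomial of degree $k\ge1$ on $\mathbb R^{d+1}$. Put
$$c=\frac{d-1}2,\qquad\nu=k+c,\qquad\lambda_k=k(k+d-1)=\nu^2-c^2.$$
Define
$$F_-=\frac{\nabla f}{2\nu},\qquad F_+=xf-|x|^2F_-.$$
The Euclidean Laplacians of $xf$ and $|x|^2\nabla f$ are $2\nabla f$ and $4\nu\nabla f$. So the components of $F_\pm$ are harmonic of degree $k\pm1$. On the sphere, $xf=F_++F_-$, and Euler's identity gives
$$\langle x,F_\pm\rangle=\tfrac12(1\pm c/\nu)f.$$

The operator $\mathsf P_t$ is self-adjoint and multiplies harmonics of degree $k$ by $e^{-t\lambda_k}$. Also $\lambda_{k\pm1}=\lambda_k+1\pm2\nu$. Integrating over the sphere,
$$\int\omega f=\sum_\pm e^{t\lambda_{k\pm1}}\int\langle\mathsf P_tY,F_\pm\rangle=e^{t(\lambda_k+1)}\,\Psi(c^2+\lambda_k)\int af,$$
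where
$$\Psi(z)=\cosh(2t\sqrt z)+c\,\frac{\sinh(2t\sqrt z)}{\sqrt z}.$$
Since $e^t\Psi(c^2)=e^{dt}$, this becomes
$$\int af=e^{-dt}e^{-t\lambda_k}\,\frac{\Psi(c^2)}{\Psi(c^2+\lambda_k)}\int\omega f. \tag{14}$$
Equation (14) also holds for $k=0$, because $\int a=\int\langle\mathsf P_tY,x\rangle=e^{-dt}\int\omega$.

*Step 2: positivity.* The function $\Psi$ is entire of order $1/2$. Suppose $\Psi(z)=0$. The solution of $y''=zy$ with $y(0)=1$ and $y'(0)=c$ then vanishes at $2t$. Integration by parts gives
$$z\int_0^{2t}|y|^2=-c-\int_0^{2t}|y'|^2<0.$$
So all zeros of $\Psi$ are negative reals, say $-z_i$. By Hadamard's factorization theorem,
$$\Psi(z)=\Psi(0)\prod_i(1+z/z_i),\qquad\sum_i1/z_i<\infty.$$
Let $\zeta$ be a sum of independent exponential variables with rates $z_i+c^2$. This device is familiar from diffusion hitting times [13]. The sum has finite mean, and for $\lambda\ge0$,
$$Ee^{-\lambda\zeta}=\prod_i\frac{z_i+c^2}{z_i+c^2+\lambda}=\frac{\Psi(c^2)}{\Psi(c^2+\lambda)}.$$

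*Step 3: conclusion.* By (14), the continuous functions $a$ and $e^{-dt}E_\zeta[\mathsf P_{t+\zeta}\,\omega]$ have the same harmonic coefficients. They are therefore equal. Substituting $\omega=1-q/2$ gives (13). The heat kernel is strictly positive, so the last term of (13) vanishes only if $q=0$ almost everywhere. ∎

**Comparison with the earlier bounds.** The estimator $e^{-dt}X$ is uniformly C-unbiased and has risk $1-e^{-2dt}$. So the LU-CCRB and the LU-CBTB fall short of $R^*$ by a factor of at least $2/(1+e^{-dt})>1$.

By symmetry, $J$ is a positive multiple of $I$. The score is continuous in $x$, vanishes at $x=\theta_0$, and is not identically zero. By (12), the best Fisher-information bound (8), and hence the NC-CCRB, is also strictly below $R^*$.

**Products.** The optimality of $X$ extends to products of spheres with independent Brownian noise. Fix all parameter blocks but one, treat the other observations as randomization, and apply Theorem 4 to the remaining block. In particular, CML is uniformly optimal among uniformly C-unbiased constant-modulus estimators under independent wrapped normal phase noise.

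## References

1. E. Nitzan, T. Routtenberg, J. Tabrikian, Cramér–Rao bound for constrained parameter estimation using Lehmann-unbiasedness, *IEEE Trans. Signal Process.* 67 (2019); arXiv:1802.02384.
2. E. Nitzan, T. Routtenberg, J. Tabrikian, Cramér–Rao bound under norm constraint, *IEEE Signal Process. Lett.* 26 (2019).
3. E. Nitzan, T. Routtenberg, J. Tabrikian, Barankin-type bound for constrained parameter estimation, arXiv:2304.07942 (2023).
4. H. Do, A. Lozano, Cramer–Rao bound for arbitrarily constrained sets, arXiv:2601.19539 (2026).
5. J. D. Gorman, A. O. Hero, Lower bounds for parametric estimation with constraints, *IEEE Trans. Inf. Theory* 36 (1990).
6. E. L. Lehmann, A general concept of unbiasedness, *Ann. Math. Statist.* 22 (1951).
7. H. Hendriks, A Cramér–Rao type lower bound for estimators with values in a manifold, *J. Multivariate Anal.* 38 (1991).
8. T. Routtenberg, J. Tabrikian, Cyclic Barankin-type bounds for non-Bayesian periodic parameter estimation, *IEEE Trans. Signal Process.* 62 (2014).
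9. E. W. Barankin, Locally best unbiased estimates, *Ann. Math. Statist.* 20 (1949).
10. K. Isii, Inequalities of the types of Chebyshev and Cramér–Rao and mathematical programming, *Ann. Inst. Statist. Math.* 16 (1964).
11. H. Federer, Curvature measures, *Trans. Amer. Math. Soc.* 93 (1959).
12. J. F. Sturm, S. Zhang, On cones of nonnegative quadratic functions, *Math. Oper. Res.* 28 (2003).
13. J. T. Kent, Eigenvalue expansions for diffusion hitting times, *Z. Wahrsch. Verw. Gebiete* 52 (1980).
14. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
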